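\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\tab}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{\bf Homomesy in products of three or more chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propp and Roby proved that rowmotion on a product of two chains gives the same
average order ideal size, and the same average antichain size, on every orbit.
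We determine exactly which products of any number of chains have each of these
properties. In particular, antichain cardinality is homomesic on
$[2]\times[b]\times[c]$, with average $2bc/(b+c+1)$. For every product of three
chains we then find all homomesic linear combinations of indicator functions,
both for order ideals and for antichains, answering a question of Propp and
Roby. The proofs use growth diagrams of increasing tableaux and require no
machine computation.
\end{abstract}

\section{Introduction}

We first fix the property to be studied and the action to which it applies.

\begin{definition}
A real-valued statistic on a finite set is \textbf{homomesic} under a
permutation of that set if it has the same average on every orbit. If this
average is $\kappa$, the statistic is \textbf{$\kappa$-mesic}.
For a finite poset $P$, \textbf{rowmotion} $\Phi$ sends an order ideal
$I\in J(P)$ to the order ideal generated by the minimal elements of
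$P\setminus I$. It acts on the set $\cA(P)$ of antichains by identifying an
order ideal with its set of maximal elements.
\end{definition}

The main theorems of Propp and Roby~\cite{PR} on rowmotion state that, for
$P=[a]\times[b]$, the size $\#I$ of an order ideal is $ab/2$-mesic and the size
$\#A$ of an antichain is $ab/(a+b)$-mesic. Both statements were extended to
minuscule posets by Rush and Wang~\cite{RW} (see also~\cite{DHPP}), and
Einstein and Propp~\cite{EP} developed piecewise-linear and birational versions.
For three chains, the closest earlier work is that of Pechenik and Vorland.
Vorland~\cite{Vor}, building on~\cite{BPS}, proved that $\#I$ is homomesic on
$[2]\times[b]\times[c]$ and showed that this fails in particular larger cases,
such as $[3]\times[3]\times[4]$ and $[2]^5$. Pechenik~\cite{Pec17} found
homomesies on the frame of a rectangular increasing tableau, which Vorland
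carried over to the outside of the box $[a]\times[b]\times[c]$.

Propp and Roby asked for the homomesies of rowmotion on
$[a]\times[b]\times[c]$, for order ideals and for antichains
\cite[\S4.5]{PR}. We answer this question within the spaces of statistics that
they use for two chains. A \textbf{weight} is a function $u:P\to\bR$. It is an
\textbf{ideal homomesy} if $I\mapsto\sum_{x\in I}u(x)$ is homomesic, and an
\textbf{antichain homomesy} if $A\mapsto\sum_{x\in A}u(x)$ is homomesic.
In a product of chains, let $x^*$ be the point obtained from $x$ by reversing
every chain. Call $u$ \textbf{even} if $u(x^*)=u(x)$ for all $x$, and
\textbf{odd} if $u(x^*)=-u(x)$ for all $x$. A point is on the
\textbf{boundary} if one of its coordinates is first or last in its chain, and
in the \textbf{interior} otherwise.

Our main results are the following. In this list every chain has at least two
elements.
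\begin{enumerate}
\item On $[2]\times[b]\times[c]$, the statistic $\#A$ is $2bc/(b+c+1)$-mesic
[\S\ref{ss:two}, Theorem~\ref{thm:two}].
\item Among products of three or more chains, $\#A$ is homomesic only for
$[2]\times[b]\times[c]$, and $\#I$ is homomesic only for
$[2]\times[b]\times[c]$, $[3]^3$ and $[2]^4$
[\S\ref{ss:card}, Theorem~\ref{thm:card}].
\item The ideal homomesies of $[a]\times[b]\times[c]$ are exactly the even
weights supported on the boundary, except that $[2]^3$ and $[3]^3$ each have one
further dimension [\S\ref{ss:ideals}, Theorem~\ref{thm:ideals}].
\item The antichain homomesies of $[a]\times[b]\times[c]$ are spanned by the odd
weights supported on the boundary and, when $\min(a,b,c)=2$, the constant weight
[\S\ref{ss:antichains}, Theorem~\ref{thm:antichains}].
\end{enumerate}
The homomesy of the boundary weights in the last two items is a translation of
Pechenik's theorem, and we claim no novelty for the individual small cases of
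the second item. To our knowledge, the homomesy in the first item and the
completeness of the three classifications are new.

We use the correspondence of Dilks, Pechenik and Striker~\cite{DPS} between
rowmotion and $K$-promotion, and the inflation of tableaux introduced by Mandel
and Pechenik~\cite{MP}. Inflation has also been used to study orbit averages
in~\cite{BBCS}. The additional idea here is to take signed combinations of
orbits whose indicator functions cancel almost everywhere, and to move the
surviving terms around the box by inflating in all three directions.
Section~\ref{sec:eg} treats some small posets directly,
Section~\ref{sec:chains} deals with cardinality, and Section~\ref{sec:spaces}
deals with arbitrary weights.

\section{Examples in small products}\label{sec:eg}

Let $P$ be a product of chains, with rank function $\rho$ starting at $0$, and
let $q$ be two more than the largest rank. The orbit of the empty ideal has
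length $q$ and adds one rank at a time. Its averages of $\#I$ and $\#A$ are
$\#P/2$ and $\#P/q$, so these are the only possible constants of homomesy.

The maps $I\mapsto(P\setminus I)^*$ and $A\mapsto A^*$ conjugate rowmotion to its
inverse, on ideals and on antichains respectively. Hence \emph{the even and odd
parts of a homomesy are homomesies of the same kind}.

Below we identify $[2]^d$ with the lattice of subsets of $[d]$, writing $12$ for
$\{1,2\}$ and $\hat0$ for the least element.

\subsection{The poset $[2]^3$}\label{ss:cube}

Besides the orbit of the empty ideal there are three orbits, obtained by
permuting the labels in
\[
\{1\}\to\{2,3\}\to\{1,23\}\to\{12,13\}\to\{23\}\to\{1\}.
\]
The points $\hat0,1,2,3$ lie in $4,3,3,3$ ideals of the empty orbit, and in
$5,3,4,4$ ideals of the displayed one. In every orbit the counts for $x$ and
$x^*$ add up to $5$. So all even weights are ideal homomesies, and an odd weight
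$u$ is one exactly when $u(1)=u(2)=u(3)=-u(\hat0)/2$.

The corresponding counts for antichains are $1,1,1,1$ and $0,2,1,1$, and $x$ and
$x^*$ always have the same count. So all odd weights are antichain homomesies,
and an even weight is one exactly when it is constant.

\subsection{The poset $[2]^4$}\label{ss:four}

The next table lists the orbits up to permuting the labels. The last column
counts the antichains in all orbits of the given type.
\begin{center}\footnotesize
\begin{tabular}{p{9.2cm}|l|r}
antichains in one orbit & sizes of the ideals & total\\ \hline
the orbit of the empty ideal & $0,1,5,11,15,16$ & 6\\
$\{1\}$, $\{2,3,4\}$, $\{1,23,24,34\}$, $\{12,13,14,234\}$,
 $\{123,124,134\}$, $\{234\}$ & $2,4,8,12,14,8$ & 24\\
$\{1,2\}$, $\{3,4,12\}$, $\{13,14,23,24,34\}$, $\{12,134,234\}$,
 $\{123,124\}$, $\{34\}$ & $3,6,10,13,12,4$ & 36\\
$\{1,23\}$, $\{4,12,13\}$, $\{14,23,24,34\}$, $\{12,13,234\}$,
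 $\{14,123\}$, $\{24,34\}$ & $5,7,9,11,10,6$ & 72\\
$\{12,13,14\}$, $\{23,24,34\}$, $\{1,234\}$ & $8,7,9$ & 12\\
$\{12,23,34\}$, $\{13,14,24\}$ & $8,8$ & 12\\
$\{12,34\}$, $\{13,14,23,24\}$ & $7,9$ & 6
\end{tabular}
\end{center}
This accounts for all $168$ antichains, so $\#I$ is $8$-mesic. In the last row
$\#A$ has average $3\ne16/6$, so $\#A$ is not homomesic.

\subsection{The posets $[2]^5$ and $[2]^3\times[3]$}\label{ss:five}

In $[2]^5$, rowmotion exchanges the edge set of a pentagon with that of the
complementary pentagon. Both generate ideals of size $11\neq16$.

Identify $[2]^3\times[3]$ with the divisors of the monomial $w^2xyz$. One orbit is
\begin{gather*}
\{wx,xy,yz\},\quad \{w^2,wy,wz,xz\},\quad \{wx,xy,yz,w^2y,w^2z\},\quad
\{xz,w^2x,wxy,wyz\},\\
\{xyz,wxz,w^2y,w^2z\},\quad \{wxy,wyz,w^2x\},\quad \{xz,w^2y,w^2z\}.
\end{gather*}
Its ideals have sizes $8,9,13,15,16,14,11$, with average $86/7\ne12$.
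Thus $\#I$ is homomesic on neither poset.

\section{Rowmotion in products of three or more chains}\label{sec:chains}

A \textbf{trajectory} is a sequence $(I_t)_{t\in\bZ}$ of order ideals with
$I_{t+1}=\Phi(I_t)$. The antichain of $I_t$ is $A_t=I_t\setminus I_{t-1}$.
Single out one factor and write $P=Q\times[c]$, where $c\geq1$. If $Q$ has largest
rank $r$, then $q=r+c+1$. We call the elements of $Q$ \textbf{cells} and those
of $P$ \textbf{points}.

\subsection{Background on growth diagrams}

\begin{definition}
A \textbf{diagram} of width $q$ on $Q$ is a family of order ideals
$\lambda(n,m)$ of $Q$, indexed by the \textbf{positions} $(n,m)\in\bZ^2$ whose
\textbf{level} $m-n$ lies in $[0,q]$, with the following properties.
\begin{itemize}
\item[(G1)] $\lambda(n,n)=\emptyset$ and $\lambda(n,n+q)=Q$.
\item[(G2)] Increasing $m$ by one adds an antichain, and increasing $n$ by one
removes an antichain. (These antichains may be empty.)
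\item[(G3)] For $0<m-n<q$, the \textbf{square at} $(n,m)$ consists of
\[
W=\lambda(n,m),\quad N=\lambda(n,m+1),\quad S=\lambda(n+1,m),\quad
E=\lambda(n+1,m+1).
\]
Every isolated cell of $N\setminus S$ (one comparable to no other cell of
$N\setminus S$) lies in exactly one of $W$ and $E$.
\end{itemize}
\end{definition}

In a square, let $L$ be the set of cells of $N\setminus S$ that lie below another
such cell, and $U$ the set that lie above another. By (G2) and (G3),
\begin{equation}\label{eq:LU}
L=(W\cap E)\setminus S,\qquad U=N\setminus(W\cup E).
\end{equation}

These are the growth diagrams of Thomas and Yong~\cite{TY}, as used
in~\cite{Pec14,Pec17}. Row $n$ encodes an \textbf{increasing tableau}, that is, a
strictly increasing map $Q\to[q]$, namely
$T_n(v)=\min\{j: v\in\lambda(n,n+j)\}$. Each increasing tableau is $T_0$ for a
unique diagram, and $T_{n+1}$ is the $K$-promotion of $T_n$
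\cite[\S2]{DPS}. For a rectangle $Q$ it can be computed as follows. If the label
$1$ occurs, mark its cell, and whenever a cell is marked, mark those of its upper
covers that have the least label. Give each marked cell that least label (or
$q+1$, for the greatest cell). Finally, whether or not $1$ occurred, subtract $1$
from all labels. The set of labels in use shifts cyclically
\cite[Lemma~2.1]{DPS}. So if $T_0$ uses $\ell$ distinct labels, then
\begin{equation}\label{eq:content}
\text{the label $1$ occurs in a fraction $\ell/q$ of the tableaux $T_n$.}
\end{equation}

The next lemma combines the bijection of~\cite{DPS} with the recombination
of~\cite{EP,Vor}. We include a proof because we need the exact time shifts.

\begin{lemma}\label{lem:dict}
The rule
\[
(v,z)\in I_t\iff v\in\lambda\bigl(t-\rho(v),\;t+c+1-z\bigr)
\]
is a bijection between trajectories in $Q\times[c]$ and diagrams of width $q$
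on $Q$.
\end{lemma}

\begin{proof}
A trajectory has the following two properties.
\begin{itemize}
\item[(R1)] If $y$ covers $x$ and $y\in I_t\cup I_{t+1}$, then $x\in I_t$.
\item[(R2)] If all lower covers of $x$ lie in $I_t$ and no upper cover lies in
$I_{t+1}$, then $x$ lies in exactly one of $I_t$ and $I_{t+1}$.
\end{itemize}
Conversely, these force each $I_t$ to be an ideal, and the maximal elements of
$I_{t+1}$ to be the minimal elements of $P\setminus I_t$. So they characterize
trajectories among sequences of subsets.

In a diagram, $v$ is absent at levels at most $\rho(v)$ and present at levels
greater than $\rho(v)+c$. The rule matches families of subsets having these
forced values with sequences of subsets of $P$. It remains valid for all $z$ if
we regard $(v,z)$ as always present for $z\le0$ and always absent for $z>c$.

For covers in the direction of $[c]$, (R1) gives the inclusions in (G2). For
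covers in $Q$, it says that if $v\in\lambda(n,m)$ then the lower covers of $v$
lie in both $\lambda(n+1,m)$ and $\lambda(n,m-1)$. Together these statements say
that the sets are ideals satisfying (G2).

Now take the square at $(t-\rho(v),t+c+1-z)$. The point $(v,z)$ lies in $I_t$ when
$v\in W$, and in $I_{t+1}$ when $v\in E$. Its lower covers all lie in $I_t$
exactly when $v\in N$ and the lower covers of $v$ lie in $S$. None of its upper
covers lies in $I_{t+1}$ exactly when $v\notin S$ and no upper cover of $v$ lies
in $N$. So the hypothesis of (R2) says that $v$ is isolated in $N\setminus S$.
A cell whose value at the level of the square is forced is never isolated there.
Hence (R2) is (G3).
\end{proof}

Write $\pt{v,j}$ for the point $(v,\rho(v)+c+1-j)$, which is recorded at level $j$.
Note that $\pt{v,j}^*=\pt{v^*,q-j}$. Using brackets for truth values, put
\[
p(v;n,m)=[\,v\in\lambda(n,m)\,],\qquad
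\varphi(v;n,m)=[\,v\in\lambda(n,m)\setminus\lambda(n-1,m-1)\,].
\]
For $x=\pt{v,m-n}$ and $t=n+\rho(v)$, these equal $[x\in I_t]$ and $[x\in A_t]$,
and we also denote them by $p(x,t)$ and $\varphi(x,t)$. Since
$T_{n+1}(v)\geq T_n(v)-1$ by (G2), we obtain
\begin{equation}\label{eq:drop}
\text{average of }\#\bigl(A_t\cap(\{v\}\times[c])\bigr)
=\text{fraction of $n$ with }T_{n+1}(v)<T_n(v).
\end{equation}
When $T_{n+1}(v)<T_n(v)$ we say that the cell $v$ \textbf{drops}.

\subsection{Inflation}

The following is the inflation of Mandel and Pechenik~\cite{MP}, written in terms
of diagrams.

\begin{lemma}\label{lem:infl}
Let $\lambda$ be a diagram of width $q$, and let $f:\bZ\to\bZ$ be a weakly
increasing surjection with $f(n+q')=f(n)+q$. Then
$\lambda^f(n,m)=\lambda(f(n),f(m))$ is a diagram of width $q'$.
\end{lemma}

\begin{proof}
Properties (G1) and (G2) are clear. If $f(n+1)=f(n)$, the square at $(n,m)$ has
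$W=S$ and $E=N$. If $f(m+1)=f(m)$, it has $W=N$ and $E=S$. In either case (G3)
holds. Every other square is a square of $\lambda$.
\end{proof}

We call $\lambda^f$ an \textbf{inflation} of $\lambda$. It is a trajectory in
$Q\times[c+q'-q]$. When $q'=q+1$, the values that $f$ takes twice form one residue
class $k$ modulo $q$, and we speak of \textbf{doubling} $k$. For any $f$ we have
$p^f(v;n,m)=p(v;f(n),f(m))$ and
\begin{equation}\label{eq:phi}
\varphi^f(v;n,m)=
\begin{cases}
p(v;f(n),f(m))-p(v;f(n),f(m-1))&\text{if }f(n-1)=f(n),\\
0&\text{if }f(n-1)<f(n),\ f(m-1)=f(m),\\
\varphi(v;f(n),f(m))&\text{otherwise.}
\end{cases}
\end{equation}

\begin{example}\label{eg:seed}
Let $Q=[3]\times[3]$ and $q=8$, so that $P=[3]^3$. There are two diagrams
$\lambda$ and $\mu$ whose rows $T_0,T_1$ repeat with period two:
\[
\lambda:\ \tab{1&2&4\\3&4&6\\5&7&8}\leftrightarrow\tab{1&3&5\\2&5&7\\4&6&8},
\qquad\qquad
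\mu:\ \tab{1&2&4\\3&5&6\\5&7&8}\leftrightarrow\tab{1&3&5\\2&4&7\\4&6&8}.
\]
In $\lambda$, alternately three and four cells drop. By~\eqref{eq:drop} the average
of $\#A$ is $7/2\neq27/8$, so $\#A$ is not homomesic on $[3]^3$.

The two diagrams differ only in the central cell $o$ at level $4$. It lies in
$\lambda(n,n+4)$ for even $n$ and in $\mu(n,n+4)$ for odd $n$. Inflate both to
width $9$, using $f(n)=n-1$ for $1\le n\le9$ and $f(n+9)=f(n)+8$. Up to
periodicity, the positions sent to level $4$ are $(n,n+4)$ and $(n+4,n+9)$ for
$1\le n\le5$. At these positions, and nowhere else,
\begin{equation}\label{eq:seed}
[o\in\lambda^f]-[o\in\mu^f]\ \text{ is nonzero, and it equals }(-1)^{n-1}.
\end{equation}
Summed over nine steps, the ideal sizes in the two trajectories therefore differ
by $2$. So $\#I$ is not homomesic on $[3]\times[3]\times[4]$.
\end{example}

\subsection{Reciprocity on the boundary}

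The \textbf{mirror} of a diagram $\lambda$ is given by
\[
\lambda^\vee(n,m)=\{v: v^*\notin\lambda(m,n+q)\}.
\]
It is again a diagram, because (G1)--(G3) are symmetric under this operation.
By Lemma~\ref{lem:dict}, its trajectory is
\begin{equation}\label{eq:mirror}
I^\vee_t=\{x: x^*\notin I_{t+\rho(x^*)+1}\},
\end{equation}
which does not depend on the factor that was singled out. A diagram equal to its
mirror has period $q$. Inflation preserves both equality with the mirror and the
property that the width is a period.

\begin{theorem}[{Pechenik~\cite[Proposition~2.8]{Pec17}}]\label{thm:frame}
Let $\lambda$ be a diagram on $[a]\times[b]$, and let $v$ be a cell in the first
or last row or column. Then $v\in\lambda(n,m)$ if and only if
$v\in\lambda^\vee(n,m)$.
\end{theorem}

Pechenik's formulation is that, on these cells, the $K$-evacuation of $T_n$ agrees
with the tableau $v\mapsto q+1-T_n(v^*)$. The former is encoded by the ideals
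$\lambda(n+q-j,n+q)$ for $0\le j\le q$, so the two formulations are equivalent.

\begin{corollary}\label{cor:bdry}
In $[a]\times[b]\times[c]$, every trajectory agrees with its mirror at every
boundary point. The even weights supported on the boundary are ideal homomesies,
and the odd weights supported on the boundary are antichain homomesies.
\end{corollary}

\begin{proof}
Given a boundary point $x$, single out a factor so that an extreme coordinate of
$x$ remains in $Q$, and apply Theorem~\ref{thm:frame}. By~\eqref{eq:mirror}, $x^*$
is absent from the ideal as often as $x$ is present. Also, $x^*$ leaves the ideal
as often as $x$ enters it, and over a period $x^*$ enters as often as it leaves.
So $x$ and $x^*$ lie in the antichain equally often.
\end{proof}

If some chain has at most two elements, then every point is on the boundary. This
recovers the known homomesies of $\#I$ on $[a]\times[b]$ and
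$[2]\times[b]\times[c]$.

\begin{proposition}\label{prop:333}
In $[3]^3$, the indicator of the central point is $\frac12$-mesic on order ideals.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:bdry}, $\lambda$ and $\lambda^\vee$ can differ only in the
central cell $o$ at level $4$. If they are equal, the average is $\frac12$
by~\eqref{eq:mirror}. Otherwise, note that their squares at level $4$ have the same
$N$ and $S$, hence the same $L$ and $U$. If they differ at $W$ or at $E$, then $o$
lies in $N\setminus S$ but not in $L\cup U$. So $o$ is isolated, and by (G3) they
differ at both $W$ and $E$. Thus $o$ is alternately present and absent along the
whole of level $4$, and the average is again $\frac12$.
\end{proof}

\subsection{Antichain cardinality in $[2]\times[b]\times[c]$}\label{ss:two}

Let $Q=[2]\times[b]$ and $q=b+c+1$. Rowmotion is known to have period $q$ in this
case~\cite{CF}, and to be modelled by rotation of noncrossing
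partitions~\cite{SW}. We use the following form of the model, due to
Pechenik~\cite[Proposition~2.3 and \S6]{Pec14}. Increasing tableaux $Q\to[q]$
correspond bijectively to noncrossing partitions of $[q]$ with $c+1$ blocks. The
first row of the tableau lists the numbers that are not largest in their block,
and the second row lists those that are not smallest. Under this bijection,
$K$-promotion is the rotation $i\mapsto i-1$ modulo $q$. (Pechenik treats tableaux
that use every label. Any other tableau is an inflation of one of these, and its
unused labels are the singleton blocks, so the general case follows from
Lemma~\ref{lem:infl}.)

\begin{theorem}\label{thm:two}
Under rowmotion on $\cA([2]\times[b]\times[c])$, the statistic $\#A$ is
$2bc/(b+c+1)$-mesic. More precisely, the number of elements of $A$ in either layer
$\{i\}\times[b]\times[c]$ is $bc/(b+c+1)$-mesic.
\end{theorem}

\begin{proof}
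The map $x\mapsto x^*$ exchanges the layers, so by Corollary~\ref{cor:bdry} it is
enough to treat the first. By~\eqref{eq:drop}, we must show that there are $bc$
drops in the first row during $q$ consecutive promotions.

Consider one promotion. Let $B$ be the block containing $1$, and let $s=\max B$.
If $s>1$, the new first row is obtained by deleting $1$, inserting $s$, and
subtracting $1$ throughout. If $s=1$, we only subtract $1$. In both cases the cells
of the first row that drop are those with labels greater than $s$.

Place $[q]$ on a circle. A block $B$ cuts the circle into $\#B$ gaps, and each
other block lies within a single gap. The first-row labels greater than $s$ come
from the blocks $B'$ in the gap of $B$ that runs from $s$ round to $1$, and each
such block supplies $\#B'-1$ of them. During a full rotation, each pair consisting
of a block and one of its gaps plays this role exactly once. There are $c+1$
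blocks, so the total number of drops is
\[
\sum_B\ \sum_{B'\neq B}(\#B'-1)=c\sum_{B'}(\#B'-1)=c\,\bigl(q-(c+1)\bigr)=bc.
\qedhere
\]
\end{proof}

\subsection{Cardinality in an arbitrary product}\label{ss:card}

For a trajectory $\lambda$ in any product of chains $P$, set
\[
e_A(\lambda)=q\cdot(\text{average of }\#A_t)-\#P,\qquad
e_J(\lambda)=(\text{average of }\#I_t)-\#P/2 .
\]
The statistic $\#A$ is homomesic exactly when $e_A$ always vanishes, and likewise
for $\#I$ and $e_J$.

\begin{lemma}\label{lem:mono}
Let $\lambda$ be a trajectory in $Q\times[c]$, and let $\lambda_k$ be the
trajectory in $Q\times[c+1]$ obtained by doubling $k$. Then
\[
e_A(\lambda_k)=e_A(\lambda)\ \text{ for every }k,\qquad
\frac1q\sum_{k=0}^{q-1}e_J(\lambda_k)=\frac{q+2}{q+1}\,e_J(\lambda).
\]
\end{lemma}

\begin{proof}
Let $Mq$ be a period of $\lambda$, so that $M(q+1)$ is a period of $\lambda_k$.
Sum~\eqref{eq:phi} over all cells and over one period of positions. The third case
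reproduces the sum for $\lambda$. The first case occurs in $M$ rows, and in each
of them the sum telescopes to $\#Q$. Since $\#P$ also increases by $\#Q$, the first
identity follows.

Put $g(n,m)=\#\lambda(n,m)-\#Q/2$. A cell $v$ is forced to be present at
$r+1-\rho(v)$ levels, and these numbers sum to $(r+2)\#Q/2$. Hence $e_J(\lambda)$
is the average over $n$ of $\sum_{m=n}^{n+q}g(n,m)$. Now consider the corresponding
sum for $\lambda_k$ over a period. Equally many positions are sent by $f$ to level
$0$ and to level $q$, and their contributions cancel. A position $(n,m)$ of
$\lambda$ at any other level has two preimages if $k\equiv n$ or $k\equiv m$
modulo $q$, and one otherwise. Summing over $k$ counts it $q+2$ times. Therefore
$M(q+1)\sum_ke_J(\lambda_k)=(q+2)Mq\,e_J(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:card}
Let $P=[a_1]\times\dots\times[a_d]$ with $2\le a_1\le\dots\le a_d$. Under rowmotion:
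\begin{itemize}
\item[(a)] $\#A$ is homomesic if and only if $d\le2$, or $d=3$ and $a_1=2$;
\item[(b)] $\#I$ is homomesic if and only if $d\le2$, or $d=3$ and $a_1=2$, or $P$
is $[3]^3$ or $[2]^4$.
\end{itemize}
\end{theorem}

\begin{proof}
Homomesy holds in the listed cases by~\cite{PR}, Theorem~\ref{thm:two},
Corollary~\ref{cor:bdry}, Proposition~\ref{prop:333} and \S\ref{ss:four}.
By Lemma~\ref{lem:mono}, a failure of either homomesy persists when any chain is
lengthened. This includes adding a new factor, since $P=P\times[1]$. Every product
not listed in (a) arises in this way from $[3]^3$ or $[2]^4$. Every product not
listed in (b) arises from $[3]\times[3]\times[4]$, $[2]^3\times[3]$ or $[2]^5$.
These five failures were exhibited in Section~\ref{sec:eg} and
Example~\ref{eg:seed}.
\end{proof}

\section{The spaces of homomesies for three chains}\label{sec:spaces}

From now on $P=[a]\times[b]\times[c]$ with $a,b,c\ge2$, and $q=a+b+c-1$.
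A \textbf{combination} $Y$ is a formal real linear combination of trajectories of
period $q$, with coefficients summing to zero. We extend $p$, $\varphi$ and
inflation linearly to combinations. Times are read modulo $q$, and positions modulo
$(q,q)$. Note that $p_Y(v;n,m)=0$ at the levels where the value of $v$ is forced.
If $u$ is an ideal homomesy and $w$ is an antichain homomesy, then
\begin{equation}\label{eq:test}
\sum_{x,t}u(x)\,p_Y(x,t)=0,\qquad \sum_{x,t}w(x)\,\varphi_Y(x,t)=0 .
\end{equation}
We shall construct combinations for which these sums have very few terms.

\subsection{Interior points}

We write $\delta$ for the indicator function of its subscript.

\begin{lemma}\label{lem:point}
Let $a,b\ge3$ and $c\ge4$, and let $x$ be an interior point whose third coordinate
is at least $3$. There are a combination $Y$ and a time $t$ such that, with
$t^*=t+\rho(x^*)+1$,
\[
p_Y=\delta_{(x,t)}+\delta_{(x^*,t^*)},\qquad
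\varphi_Y=\delta_{(x,t)}-\delta_{(x^*,t^*+1)}.
\]
\end{lemma}

\begin{proof}
Whichever factor is singled out, these equations take the form
\begin{equation}\label{eq:point}
p_Y=\delta_{(v;n,m)}+\delta_{(v^*;m,n+q)},\qquad
\varphi_Y=\delta_{(v;n,m)}-\delta_{(v^*;m+1,n+q+1)},
\end{equation}
where $x=\pt{v,m-n}$.

We begin with $x=(2,2,3)=\pt{o,4}$ in $[3]\times[3]\times[4]$. Let
$Y_0=\lambda^f-\mu^f$ as in Example~\ref{eg:seed}. By~\eqref{eq:seed},
\[
p_{Y_0}=\sum_{n=1}^5(-1)^{n-1}\bigl(\delta_{(o;n,n+4)}+\delta_{(o;n+4,n+9)}\bigr).
\]
The polynomial $1-\xi+\xi^2-\xi^3+\xi^4$, whose roots are the primitive tenth roots
of unity, is invertible modulo $\xi^9-1$. So some linear combination $Y$ of time
shifts of $Y_0$ satisfies the first equation in~\eqref{eq:point}.

In each of $\lambda^f$ and $\mu^f$, the cell $o$ is never present at two
consecutive positions of level $4$, and never absent at two consecutive positions
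of level $5$. Hence $\varphi(o;n,m)=p(o;n,m)$ at level $4$, and
$\varphi(o;n,m)=1-p(o;n-1,m-1)$ at level $5$. At all other cells and levels the two
diagrams agree. This gives the second equation.

Next suppose that~\eqref{eq:point} holds for an interior point $x=(v,z)$ of some
box, with any one of the three factors singled out. Inflate $Y$ by doubling a
residue $k\not\equiv n,m\pmod q$. Then $n$ and $m$ have unique preimages $n'$ and
$m'$, and the first equation holds for the inflated combination with $n',m',q+1$ in
place of $n,m,q$. The first case of~\eqref{eq:phi} contributes nothing, since $p_Y$
vanishes at positions whose first index is congruent to $k$. The third case carries
the two terms of $\varphi_Y$ to the positions $(n',m')$ and $(m'+1,n'+q+2)$. So the
second equation holds as well.

If $n<k<m$, the level increases by one and the new point is $(v,z)$. If
$m<k<n+q$, the level is unchanged and the new point is $(v,z+1)$. Both choices are
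available, because an interior point has level between $4$ and $q-4$. Thus we may
lengthen any chain by one and either keep or increase the corresponding coordinate
of $x$. Starting from $(2,2,3)$, we reach every point in the statement.
\end{proof}

\begin{proposition}\label{prop:interior}
Suppose $P\neq[3]^3$. Then every even ideal homomesy and every odd antichain
homomesy vanishes on the interior.
\end{proposition}

\begin{proof}
If the interior is not empty, we may permute the factors so that $a,b\geq3$ and
$c\geq4$. For each interior point $x$, Lemma~\ref{lem:point} applies to $x$ or to
$x^*$. Then~\eqref{eq:test} gives $u(x)+u(x^*)=0$ and $w(x)-w(x^*)=0$.
\end{proof}

\subsection{Relations from a single square}

The other two parities remain. In this subsection $c\ge3$ and $Q=[a]\times[b]$.
Let $u$ be an \emph{odd ideal} homomesy and $w$ an \emph{even antichain} homomesy
of $P$.

\begin{lemma}\label{lem:square}
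Let $\lambda=\lambda^\vee$ be a diagram of width $q-2$ on $Q$. For any square of
$\lambda$ at level $i$, with sets $L$ and $U$ as in~\eqref{eq:LU},
\begin{align*}
\sum_{v\in L}u\pt{v,i+1}&=\sum_{v\in U}u\pt{v,i+1},\\
\sum_{v\in L}\bigl(w\pt{v,i}-w\pt{v,i+1}\bigr)
&=\sum_{v\in U}\bigl(w\pt{v,i+1}-w\pt{v,i+2}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that the square is at $(0,i)$, where $1\le i\le q-3$. For
$\epsilon,\eta\in\{0,1\}$, define $f=f_{\epsilon\eta}$ by $f(n+q)=f(n)+q-2$ and
\[
f(1)=\epsilon,\qquad f(i+2)=i+\eta,\qquad
f(n)=\begin{cases}n-1&(2\le n\le i+1),\\ n-2&(i+3\le n\le q).\end{cases}
\]
Let $Y=\sum_{\epsilon,\eta}(-1)^{\epsilon+\eta}\lambda^{f_{\epsilon\eta}}$. A value
of $p$ or $\varphi$ cancels from $Y$ unless it depends on both $\epsilon$ and $\eta$.

For $p$ this leaves the positions $(1,i+2)$ and $(i+2,q+1)$. At the first, the
value as a function of the cell is $1_W-1_S-1_N+1_E=1_L-1_U$. Each inflation equals
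its mirror, so $p_Y(v^*;i+2,q+1)=-p_Y(v;1,i+2)$. Since $u$ is odd, the two positions
contribute equally to~\eqref{eq:test}, and the first relation follows.

The residues $1$ and $i+2$ are not adjacent modulo $q$. So for $\varphi$ there
remain the positions in $\{1,2\}\times\{i+2,i+3\}$ and in
$\{i+2,i+3\}\times\{q+1,q+2\}$. The first four give
\[
\begin{array}{c|c|l}
\text{position}&\text{level}&\text{value of }\varphi_Y\\ \hline
(2,i+2)&i&1_{E\setminus S}-1_{E\setminus W}=1_L\\
(2,i+3)&i+1&1_{E\setminus W}-1_{E\setminus S}=-1_L\\
(1,i+2)&i+1&1_{E\setminus W}-1_{N\setminus W}=-1_U\\
(1,i+3)&i+2&1_{N\setminus W}-1_{E\setminus W}=1_U
\end{array}
\]
Their contribution to~\eqref{eq:test} is the left side of the second relation minus
the right side. The other four positions give the same table for the square of
$\lambda$ at $(i,q-2)$. That square has level $q-2-i$, and because
$\lambda=\lambda^\vee$ it has $U^*$ and $L^*$ in place of $L$ and $U$. Since $w$ is
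even and $\pt{v,j}^*=\pt{v^*,q-j}$, these positions contribute the same amount.
\end{proof}

For $1\le h\le c$ write $u_h(v)=u\pt{v,\rho(v)+h}=u(v,c+1-h)$, and define $w_h$ in
the same way. Put $D_h=w_h-w_{h+1}$. The parity assumptions become
\begin{equation}\label{eq:parity}
u_h(v)=-u_{c+1-h}(v^*),\qquad D_h(v)=-D_{c-h}(v^*).
\end{equation}

\begin{lemma}\label{lem:rel}
Let $1\le h\le c-2$. For every cell $v$ other than $(1,1)$,
\begin{equation}\label{eq:rec}
u_h(v)=\sum_{v'\lessdot v}u_{h+1}(v'),\qquad D_h(v)=\sum_{v'\lessdot v}D_h(v'),
\end{equation}
where the sums run over the lower covers of $v$. For every cell $v$ with two upper
covers,
\begin{equation}\label{eq:zero}
u_{h+1}(v)=0,\qquad D_h(v)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a nonempty set of cells of rank $k+1\geq1$, and let $F^-$ be the set of
their lower covers. Define $T_0(v)=\rho(v)+1$ if $\rho(v)\le k$ or $v\in F$, and
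$T_0(v)=\rho(v)+2$ otherwise. This determines a diagram of width $a+b$. It is a
trajectory in $[a]\times[b]\times[1]$, so it equals its mirror by
Corollary~\ref{cor:bdry}.

In its square at $(0,k+1)$, the ideal $W$ consists of the cells of rank at most $k$,
and $N=W\cup F$. The ideal $S$ has level $k$, so it contains no cell of rank $k$.
Since $W\setminus S$ is an antichain, $S$ consists of the cells of rank less than
$k$. Therefore $L=F^-$ and $U=F$.

Inflate the diagram so that the residue $1$ has $h-1$ extra preimages and the
residue $0$ has $c-2-h$ extra preimages. The result has width $q-2$, equals its
mirror, and contains the same square at level $k+h$. Lemma~\ref{lem:square} gives
\[
\sum_{v\in F^-}u_{h+1}(v)=\sum_{v\in F}u_h(v),\qquad
\sum_{v\in F^-}D_h(v)=\sum_{v\in F}D_h(v).
\]
Taking $F$ to be a single cell proves~\eqref{eq:rec}. If $v$ has upper covers $v_1$
and $v_2$, then $v$ is their only common lower cover. Subtracting the relations for
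$F=\{v_1,v_2\}$ from the sums of those for $\{v_1\}$ and $\{v_2\}$
proves~\eqref{eq:zero}.
\end{proof}

We shall also use the fact that an increasing tableau on $Q$ can have either
$\ell=a+b-1$ or $\ell=a+b$ distinct labels. For the first take $T(v)=\rho(v)+1$, and
for the second take the tableau in the proof above with $F=\{(1,2)\}$.

\subsection{Rowmotion on order ideals in $J([a]\times[b]\times[c])$}\label{ss:ideals}

\begin{theorem}\label{thm:ideals}
Let $P=[a]\times[b]\times[c]$ with $a,b,c\geq2$. If $P$ is neither $[2]^3$ nor
$[3]^3$, then a weight is an ideal homomesy if and only if it is even and supported
on the boundary. For $[3]^3$ the ideal homomesies are the even weights. For $[2]^3$
they are spanned by the even weights and the odd weight described in
\S\ref{ss:cube}.
\end{theorem}

\begin{proof}
The poset $[2]^3$ was treated in \S\ref{ss:cube}. For the other posets, the even
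homomesies are as claimed by Corollary~\ref{cor:bdry} and
Propositions~\ref{prop:333} and~\ref{prop:interior}. It remains to show that an odd
ideal homomesy $u$ is zero. Permute the factors so that $c\geq3$ is the largest of
$a,b,c$.

If $v$ is neither $(1,b)$ nor $(a,1)$, then $v$ or $v^*$ has two upper covers. So
\eqref{eq:parity} and~\eqref{eq:zero} give
\begin{equation}\label{eq:middle}
u_h(v)=0\qquad\text{for }2\le h\le c-1\text{ and }v\neq(1,b),(a,1).
\end{equation}
Each of the two remaining cells has a single lower cover, and that cover has two
upper covers. By~\eqref{eq:rec} and~\eqref{eq:zero}, $u_h$ vanishes at both cells
for $h\le c-2$, and then by~\eqref{eq:parity} also for $h\ge3$. Hence $u_h=0$ for
$2\le h\le c-1$, except that when $c=3$ we may have
$u_2(1,b)=-u_2(a,1)=\alpha$ for some $\alpha\neq0$.

Suppose that $c=3$ and that one of $a,b$ equals $3$, say $a=3$. Then
\eqref{eq:rec} and~\eqref{eq:middle} give
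\[
u(2,b,3)=u_1(2,b)=u_2(1,b)+u_2(2,b-1)=\alpha .
\]
But~\eqref{eq:middle} also holds with the first factor singled out, and then says
that $u(2,y,z)=0$ unless $(y,z)$ is $(1,3)$ or $(b,1)$. So $\alpha=0$.

In every case, \eqref{eq:rec} now gives $u_1(v)=0$ for $v\ne(1,1)$. (For
$[2]\times[2]\times[3]$, note that $u_1(2,2)=\alpha-\alpha$.) By~\eqref{eq:parity},
$u_c(v)=0$ for $v\neq(a,b)$. Thus $u$ is a multiple
$\beta(\delta_{(1,1,c)}-\delta_{(a,b,1)})$, plus
$\alpha(\delta_{(1,2,2)}-\delta_{(2,1,2)})$ when $P=[2]\times[2]\times[3]$.

For that poset, consider the orbit
\[
\tab{1&2\\3&4},\quad\tab{1&3\\2&6},\quad\tab{1&2\\5&6},\quad
\tab{1&5\\4&6},\quad\tab{3&4\\5&6},\quad\tab{2&3\\4&5}.
\]
The points $(1,2,2)$ and $(2,1,2)$ have level $3$. The cell $(1,2)$ has a label at
most $3$ four times, and the cell $(2,1)$ twice. The transposed orbit exchanges these
counts and leaves the $\beta$ term unchanged. So $\alpha=0$ here too.

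Finally, $(1,1,c)=\pt{(1,1),1}$ lies in the ideal exactly when the label $1$ occurs.
By~\eqref{eq:content} and Corollary~\ref{cor:bdry}, the orbit average of the
statistic is $\beta(2\ell/q-1)$. Since $\ell$ takes more than one value, $\beta=0$.
\end{proof}

\subsection{Rowmotion on antichains in $\cA([a]\times[b]\times[c])$}\label{ss:antichains}

\begin{theorem}\label{thm:antichains}
Let $P=[a]\times[b]\times[c]$ with $a,b,c\geq2$. If $\min(a,b,c)\geq3$, then a weight
is an antichain homomesy if and only if it is odd and supported on the boundary. If
$\min(a,b,c)=2$, then a weight is an antichain homomesy if and only if it is the sum
of an odd weight and a constant.
\end{theorem}

\begin{proof}
The odd homomesies are as claimed by Corollary~\ref{cor:bdry} and
Proposition~\ref{prop:interior}. (On $[3]^3$ an odd weight vanishes automatically at
the only interior point.) By Theorem~\ref{thm:card}, a nonzero constant is a homomesy
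exactly when $\min(a,b,c)=2$. So we must show that an even antichain homomesy $w$ is
constant. For $[2]^3$ this was done in \S\ref{ss:cube}.

Suppose $c\ge3$, and let $1\le h\le c-2$. By~\eqref{eq:zero}, $D_h(1,1)=0$. By
\eqref{eq:rec} and induction on rank, $D_h=0$ on all of $Q$. Taking $h=1$
in~\eqref{eq:parity} shows that $D_{c-1}=0$ also. So $w$ does not depend on the third
coordinate. The same argument applies to every chain with at least three elements.
If at most one chain has two elements, then $w$ depends at most on that coordinate,
and evenness makes it constant.

There remains $P=[2]\times[2]\times[c]$ with $c\geq3$. Here $w$ is a constant plus
$\beta$ times the indicator of $\{(1,1),(2,2)\}\times[c]$, for some $\beta$. The
constant is a homomesy by Theorem~\ref{thm:two}, so the second term is one too. The
cell $(1,1)$ drops exactly when the label $1$ is missing. By \eqref{eq:content},
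\eqref{eq:drop} and Corollary~\ref{cor:bdry}, the second term has orbit average
$2\beta(1-\ell/q)$. Both $\ell=3$ and $\ell=4$ occur, so $\beta=0$.
\end{proof}

\section{Summary}

We close by comparing the answers for two and three chains, and by listing some
questions that are not settled here.

\subsection{Two chains and three}

For two chains, the ideal homomesies are spanned by opposite pairs and files, and
the antichain homomesies by opposite differences and fibers
\cite[\S4.1]{PR} (see also~\cite{EP}). For three chains, opposite pairs and
differences survive on the boundary, while files and fibers leave almost no trace.
Let
\[
b_0=\tfrac12\bigl(abc-(a-2)(b-2)(c-2)\bigr)
\]
be the number of opposite pairs of boundary points. The space of ideal homomesies has
dimension $b_0$, or $b_0+1$ for $[2]^3$ and $[3]^3$. The space of antichain
homomesies has dimension $b_0$, or $b_0+1$ when $\min(a,b,c)=2$.

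\subsection{Further directions}

For four or more chains we have classified only the homomesy of cardinality.
Lemmas~\ref{lem:dict} and~\ref{lem:infl} hold in that setting, so a classification
of all weights may be within reach of the same method.

The two orbits that we used to disprove antichain homomesy have $e_A=1$ and $e_A=2$,
and inflation preserves $e_A$. We do not know whether $e_A$ can be negative. For
three chains this asks whether every orbit has average antichain size at least
$abc/(a+b+c-1)$.

Finally, $[b]\times[c]$ is a minuscule poset. It is natural to ask whether $\#A$ is
homomesic on $[2]\times M$ for every minuscule poset $M$, and whether there is a
uniform proof.

\end{document}
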